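\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{Exactly When is Noisy State Information at the Encoder Useless, and When is It as Good as Perfect?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Causal noisy state information at the encoder is known to leave the capacity of every binary-input channel unchanged, provided that the decoder knows the state and the observation carries sufficiently little information about it. We find the optimal mutual information threshold for every state distribution. It has a closed form that involves only the two smallest state probabilities. We also find the optimal conditional entropy threshold below which the generalized probing capacity equals the capacity with perfect state information. Each threshold is derived from a necessary and sufficient condition on the side channel.
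\end{abstract}

\section{Introduction}

Let $p_{Y|X,S}$ be a memoryless channel whose i.i.d.\ state $S\sim p_S$ is revealed to the decoder. The encoder causally observes the output $\tilde S$ of a side channel $K=p_{\tilde S|S}$. All alphabets are finite, $|\mathcal S|\ge2$, and logarithms are natural. We denote the two smallest values of $p_S$, counted with multiplicity, by $\rho_1\le\rho_2$, and assume $\rho_1>0$. By Shannon's theorem \cite{Shannon,CS}, the capacity is
\[
C=\max_{p_U}I(U;Y|S),
\]
where $U$ is a random map from $\tilde{\mathcal S}$ to $\mathcal X$, independent of $(S,\tilde S)$, and $X=U(\tilde S)$. Three related quantities are
\[
\underline C=\max_{p_X}I(X;Y|S),\qquad
C'=\max_{p_{X|\tilde S}}I(X;Y|S),\qquad
\overline C=\max_{p_{X|S}}I(X;Y|S).
\]
The first and the last are the capacities with no state information and with perfect state information at the encoder. The middle one is the generalized probing capacity of \cite{XCWZ}, which extends a notion from \cite{APW}. They satisfy $\underline C\le C\le C'\le\overline C$. Given $p_S$, we call $K$ \emph{universally useless} if $C=\underline C$ for every binary-input channel, and \emph{universally sufficient} if $C'=\overline C$ for every binary-input channel.

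Xu, Chen, Weissman, and Zhang \cite[Ths.~1 and 2]{XCWZ} discovered that $K$ is universally useless if $I(S;\tilde S)\le\rho_1^2/(2e^2)$, and universally sufficient if
\[
H(S|\tilde S)\le\frac{2\rho_1\log2}{(|\mathcal S|-1)(e-1)}.
\]
Their Appendix A gives the alternative threshold $4\rho_1\log 2/(3+2(e-1)\sqrt{2|\mathcal S|})$ for the second statement. They obtain the first statement by showing that
\[
\gamma(K)\triangleq\sum_{\tilde s}\min_sK(\tilde s|s)\ge1-e^{-1}
\]
implies universal uselessness, and then applying Pinsker's inequality. Yang and Chen \cite[Th.~1.3]{YC} replaced $1-e^{-1}$ by the root $T\approx0.325176$ in $(0,1)$ of
\begin{equation}
-T\log T=(1-T)\log(e-1),\label{eq:T}
\end{equation}
and proved that no smaller constant works. With their constant, the Pinsker argument gives the threshold $(1-T)^2\rho_1^2/2$. A uselessness condition placed on the channel, rather than on the side channel, appears in \cite{YXCZ}.

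The result of \cite{YC} is sharp for erasure side channels. However, $\gamma(K)\ge T$ is not necessary for universal uselessness, and to our knowledge neither the optimal threshold on $I(S;\tilde S)$ nor the optimal threshold on $H(S|\tilde S)$ has been found. The next two theorems determine both. Let $h$ be the binary entropy function, and for $a,b\ge0$ put
\[
F(a,b)=(a+b)\,h\Big(\frac a{a+b}\Big)=a\log\Big(1+\frac ba\Big)+b\log\Big(1+\frac ab\Big),
\]
with $F(a,0)=F(0,b)=0$. This function is symmetric, concave, homogeneous of degree one, and nondecreasing in each argument.

\begin{theorem}\label{thm:1}
For any state distribution $p_S$, let
\[
\alpha(p_S)=F(\rho_1,\rho_2)-F(\rho_1,T\rho_2).
\]
\begin{enumerate}
\item If $I(S;\tilde S)\le\alpha(p_S)$, then $C=\underline C$ for every binary-input channel.
\item For every $\alpha'>\alpha(p_S)$, there are a side channel with $I(S;\tilde S)<\alpha'$ and a binary-input binary-output channel for which $C>\underline C$.
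\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:2}
For any state distribution $p_S$, let
\[
\beta(p_S)=\min_{\frac1{e-1}\le u\le1}\frac{1+u}e\,F\Big(\rho_1,\frac{\rho_2}u\Big).
\]
\begin{enumerate}
\item If $H(S|\tilde S)\le\beta(p_S)$, then $C'=\overline C$ for every binary-input channel.
\item For every $\beta'>\beta(p_S)$, there are a side channel with $H(S|\tilde S)<\beta'$ and a binary-input binary-output channel for which $C'<\overline C$.
\end{enumerate}
\end{theorem}

We show in Section \ref{sec:size} that $0.647\rho_1<\alpha(p_S)<1.124\rho_1$ and $\beta(p_S)\ge\frac{4\log2}e\rho_1$, whatever the size of $\mathcal S$. Table \ref{tab} compares the thresholds with the earlier ones.

\begin{table}[h]
\caption{Thresholds in nats for a uniformly distributed state}\label{tab}
\centering
\begin{tabular}{|c|c|c|c|c|c|}
\hline
&\multicolumn{3}{c|}{Threshold on $I(S;\tilde S)$}&\multicolumn{2}{c|}{Threshold on $H(S|\tilde S)$}\\
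\hline
$|\mathcal S|$&\cite{XCWZ}&\cite{YC} with Pinsker&Theorem \ref{thm:1}&Better bound in \cite{XCWZ}&Theorem \ref{thm:2}\\
\hline
2&0.0169&0.0569&0.3239&0.4034&0.5100\\
10&0.0007&0.0023&0.0648&0.0151&0.1020\\
\hline
\end{tabular}
\end{table}

Theorem \ref{thm:1} cannot be obtained by converting $\gamma(K)\ge T$ into a mutual information bound more carefully. For a uniform binary state, a binary symmetric side channel with crossover probability just below $T/2$ has $\gamma(K)<T$, although $I(S;\tilde S)\approx0.249<\alpha(p_S)$. We instead characterize all universally useless side channels (Theorem \ref{thm:3}) and all universally sufficient ones (Theorem \ref{thm:4}). Neither class depends on $p_S$.

Sections \ref{sec:p1} and \ref{sec:p2} prove Theorems \ref{thm:1} and \ref{thm:2}. Section \ref{sec:disc} estimates the thresholds, gives examples, and shows that the hypotheses of Theorem \ref{thm:1} cannot be dropped. Section \ref{sec:conc} concludes, and the Appendix proves an inequality for binary channels.

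\section{Proof of Theorem \ref{thm:1}}\label{sec:p1}

Take $\mathcal X=\{0,1\}$. Write $K(A|s)=\mathbb P(\tilde S\in A|S=s)$, and let $I_s(t)$ be the mutual information across the channel $p_{Y|X,S=s}$ when the input equals $1$ with probability $t$. We use the following known fact \cite{MR}, \cite[Th.~2]{SF}: if a binary-input channel has positive capacity, then its capacity-achieving input probability lies in
\[
\Omega\triangleq(e^{-1},1-e^{-1}).
\]

As in \cite{XCWZ,YC}, the starting point is the Kuhn--Tucker condition for capacity.

\begin{lemma}\label{lem:kkt}
Suppose $\underline C>0$, and let $p\in\Omega$ maximize $\sum_sp_S(s)I_s(\cdot)$. Then $C=\underline C$ if and only if, for every $A\subseteq\tilde{\mathcal S}$,
\begin{equation}
\sum_sp_S(s)\big[t_sI_s'(p)-I_s(t_s)\big]\le0,\qquad\text{where }t_s=K(A|s).\label{eq:kkt}
\end{equation}
\end{lemma}
\begin{IEEEproof}
The number $C$ is the capacity of the channel from $U$ to $(Y,S)$. Using the constant maps $0$ and $1$ with probabilities $1-p$ and $p$ achieves the rate $\underline C$. By \cite[Th.~4.5.1]{Gallager}, this input distribution is optimal if and only if $D(p_{Y,S|U=\psi}\|p_{Y,S})\le\underline C$ for every map $\psi$.

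Let $Q_s^t=(1-t)p_{Y|X,S}(\cdot|0,s)+tp_{Y|X,S}(\cdot|1,s)$. If $\psi$ is the indicator of $A$, the divergence above equals $\sum_sp_S(s)D(Q_s^{t_s}\|Q_s^p)$. Since $I_s(t)$ differs from the entropy of $Q_s^t$ by an affine function of $t$,
\[
D(Q_s^t\|Q_s^p)=I_s(p)+(t-p)I_s'(p)-I_s(t).
\]
Now use $\sum_sp_S(s)I_s(p)=\underline C$ and $\sum_sp_S(s)I_s'(p)=0$.
\end{IEEEproof}

We split mutual information into the contributions of single output letters. For $z,t\in[0,1]$, define
\begin{align*}
\ell_z(t)&=(1-z)(1-t)+zt,\\
j_z(t)&=(1-t)(1-z)\log(1-z)+tz\log z-\ell_z(t)\log\ell_z(t).
\end{align*}
The function $j_z$ is concave and vanishes at $0$ and $1$, so it is nonnegative. Moreover,
\begin{equation}
j_z(t)=j_{1-z}(1-t),\qquad j_z'(t)=c_z+(1-2z)\log\ell_z(t),\label{eq:j}
\end{equation}
where $c_z$ does not depend on $t$. An output letter with transition probabilities $w(1-z)$ and $wz$ from the inputs $0$ and $1$ contributes $wj_z(t)$ to the mutual information. Hence each $I_s$ is a nonnegative linear combination of functions $j_z$.

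For $n\in[0,1]$ and $p\in\Omega$, let
\begin{equation}
\Psi(n,p)=n+\inf\Big\{\frac{j_z(1-n)}{j_z'(p)}:z\in[0,1],\ j_z'(p)>0\Big\}.\label{eq:Psi}
\end{equation}
The value $z=0$ is always admissible, because $j_0(t)=-(1-t)\log(1-t)$ and $j_0'(p)=1+\log(1-p)>0$.

\begin{theorem}\label{thm:3}
For any $p_S$, the side channel $K$ is universally useless if and only if
\begin{equation}
\Psi\big(K(A|s),1-p\big)+\Psi\big(1-K(A|s'),p\big)\ge1\label{eq:iff}
\end{equation}
for all $A\subseteq\tilde{\mathcal S}$, $s,s'\in\mathcal S$, and $p\in\Omega$. If this condition fails, then $C>\underline C$ for some binary-input binary-output channel.
\end{theorem}
\begin{IEEEproof}
Assume (\ref{eq:iff}) and consider any binary-input channel. If $\underline C=0$, then every $I_s$ vanishes and $C=0$. Otherwise take $p$, $A$, and $t_s$ as in Lemma \ref{lem:kkt}. By (\ref{eq:iff}), there is a number $\lambda$ such that
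\[
1-\Psi(1-t_s,p)\le\lambda\le\Psi(t_s,1-p),\qquad s\in\mathcal S.
\]
We claim that
\begin{equation}
t_sj_z'(p)-j_z(t_s)\le\lambda j_z'(p),\qquad s\in\mathcal S,\ z\in[0,1].\label{eq:atom}
\end{equation}
If $j_z'(p)>0$, then (\ref{eq:Psi}) bounds the left side by $(1-\Psi(1-t_s,p))j_z'(p)$. If $j_z'(p)<0$, then $j_{1-z}'(1-p)=-j_z'(p)>0$, and (\ref{eq:j}) and (\ref{eq:Psi}) bound the left side by $\Psi(t_s,1-p)j_z'(p)$. If $j_z'(p)=0$, the left side is nonpositive. This proves (\ref{eq:atom}). Summing over output letters and states shows that the left side of (\ref{eq:kkt}) is at most $\lambda\sum_sp_S(s)I_s'(p)=0$. Thus $C=\underline C$.

Conversely, suppose that (\ref{eq:iff}) fails for some $A,s,s',p$, and put $m=K(A|s)$ and $n=1-K(A|s')$. By (\ref{eq:j}) and (\ref{eq:Psi}), there are $z,z'$ with $j_z'(p)<0<j_{z'}'(p)$ and
\begin{equation}
\frac{j_z(m)}{-j_z'(p)}+\frac{j_{z'}(1-n)}{j_{z'}'(p)}<1-m-n.\label{eq:viol}
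\end{equation}
In particular $m+n<1$, so $s\ne s'$.

For $\delta\in(0,1]$, let $V_{z,\delta}$ be the binary channel that outputs $1$ with probability $\delta(1-z)$ on input $0$ and with probability $\delta z$ on input $1$. Its mutual information is $I_{z,\delta}=\delta j_z+R$, where $R$ is the contribution of the output $0$. We have $R(0)=R(1)=0$ and, for $\delta<1$, $|R''|\le\delta^2/(1-\delta)$. Therefore
\begin{equation}
I_{z,\delta}(t)=\delta j_z(t)+O(\delta^2),\qquad I_{z,\delta}'(p)=\delta j_z'(p)+O(\delta^2).\label{eq:faint}
\end{equation}
By the intermediate value theorem, for every small $\Delta>0$ we can choose $\delta$ and $\delta'$, both tending to $0$ with $\Delta$, such that
\begin{equation}
-p_S(s)I_{z,\delta}'(p)=p_S(s')I_{z',\delta'}'(p)=\Delta.\label{eq:balance}
\end{equation}
Use $V_{z,\delta}$ in state $s$, $V_{z',\delta'}$ in state $s'$, and a constant output in all other states. By (\ref{eq:balance}) and concavity, $p$ is the maximizer in Lemma \ref{lem:kkt}. The left side of (\ref{eq:kkt}) equals
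\[
\Delta\bigg[1-m-n-\frac{I_{z,\delta}(m)}{-I_{z,\delta}'(p)}-\frac{I_{z',\delta'}(1-n)}{I_{z',\delta'}'(p)}\bigg],
\]
which is positive for small $\Delta$ by (\ref{eq:viol}) and (\ref{eq:faint}). Hence $C>\underline C$.
\end{IEEEproof}

\emph{Remark:} Two very noisy Z-channels of opposite orientation are used in the converse of \cite{YC}, where the state distribution degenerates. Balancing the two channels as in (\ref{eq:balance}) allows us to keep $p_S$ fixed.

Our next task is to bound $\Psi$ explicitly. The geometric mean $G(f)=\exp\int_0^1\log f(\tau)\,d\tau$ is homogeneous and superadditive on nonnegative functions, and hence concave. It follows that
\[
L(n)\triangleq G\big(\tau\mapsto1-(1-n)\tau\big)=e^{-1}n^{-n/(1-n)}
\]
is concave and strictly increasing on $[0,1]$. We have $L(0)=e^{-1}$, and (\ref{eq:T}) says that $L(T)=1-e^{-1}$. Thus $N(p)\triangleq L^{-1}(1-p)$ is convex on $[e^{-1},1-e^{-1}]$, with endpoint values $T$ and $0$, and is positive on $\Omega$. Convexity gives
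\begin{equation}
N(p)+N(1-p)\le T,\qquad p\in\Omega.\label{eq:N}
\end{equation}

\begin{lemma}\label{lem:Psi}
For $n\in[0,1]$ and $p\in\Omega$, we have $\Psi(n,p)\ge\min\{1,n/N(p)\}$.
\end{lemma}
\begin{IEEEproof}
Put $M=1-N(p)$. We first show that
\begin{equation}
j_z(M)\ge Mj_z'(p),\qquad z\in[0,1].\label{eq:YC}
\end{equation}
This is a single-letter form of a special case of \cite[Th.~1.1]{YC}, and we give a short direct proof. Let $G_z=G(\tau\mapsto\ell_z(M\tau))$. By (\ref{eq:j}),
\[
\frac{j_z(M)}M-j_z'(p)=\int_0^1j_z'(M\tau)\,d\tau-j_z'(p)=(1-2z)\log\frac{G_z}{\ell_z(p)}.
\]
For $z\le\frac12$, write $\ell_z(t)=z+(1-2z)(1-t)$. Superadditivity gives $G_z\ge z+(1-2z)L(N(p))=\ell_z(p)$. For $z>\frac12$, the arithmetic-geometric mean inequality gives $G_z\le\ell_z(M/2)$ and $1-p=L(N(p))\le1-M/2$. Since $\ell_z$ is increasing in this case, $G_z\le\ell_z(p)$. This proves (\ref{eq:YC}).

Now suppose $j_z'(p)>0$. The function $n\mapsto n+j_z(1-n)/j_z'(p)$ is concave. It equals $0$ at $n=0$, is at least $1$ at $n=N(p)$ by (\ref{eq:YC}), and equals $1$ at $n=1$. It is therefore at least $\min\{1,n/N(p)\}$.
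\end{IEEEproof}

\begin{lemma}\label{lem:sqrt}
\begin{enumerate}
\item $K$ is universally useless if, for all $A\subseteq\tilde{\mathcal S}$ and $s,s'\in\mathcal S$,
\begin{equation}
\sqrt{K(A|s)}+\sqrt{1-K(A|s')}\ge\sqrt T.\label{eq:sqrt}
\end{equation}
\item If $K(A|s)=0$ and $K(A|s')>1-T$ for some $A,s,s'$, then the condition of Theorem \ref{thm:3} fails.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Put $m=K(A|s)$ and $n=1-K(A|s')$. Under (\ref{eq:sqrt}), the Cauchy--Schwarz inequality and (\ref{eq:N}) give
\[
\frac m{N(1-p)}+\frac n{N(p)}\ge\frac{(\sqrt m+\sqrt n)^2}{N(1-p)+N(p)}\ge1,
\]
so Lemma \ref{lem:Psi} yields (\ref{eq:iff}).

For the second statement, note that $\Psi(0,1-p)=0$. Taking $z=0$ in (\ref{eq:Psi}) gives
\[
\limsup_{p\downarrow e^{-1}}\Psi(n,p)\le n+\frac{-n\log n}{\log(e-1)}.
\]
The right side is less than $1$, because $n<T$ implies $L(n)<L(T)$, that is, $-n\log n<(1-n)\log(e-1)$.
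\end{IEEEproof}

It remains to minimize mutual information over the side channels that violate (\ref{eq:sqrt}). Let $d(\cdot\|\cdot)$ denote binary divergence. For $x,y>0$ and $m,n\in[0,1]$, define
\begin{align}
J(x,y;m,n)&=\min_{t\in[0,1]}\big[x\,d(m\|t)+y\,d(1-n\|t)\big]\label{eq:J1}\\
&=F(x,y)-F\big(x(1-m),yn\big)-F\big(xm,y(1-n)\big).\label{eq:J2}
\end{align}
Both expressions equal $x+y$ times the mutual information across the binary channel with crossover probabilities $m$ and $n$, when the input probabilities are proportional to $x$ and $y$. Note that $\alpha(p_S)=J(\rho_1,\rho_2;0,T)$.

\begin{lemma}\label{lem:Z}
Let $0<x\le y$.
\begin{enumerate}
\item If $m\le n$ and $m+n<1$, then $J(x,y;m,n)\le J(x,y;n,m)$.
\item If $\sqrt m+\sqrt n<\sqrt T$, then $J(x,y;m,n)>J(x,y;0,T)$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
See the Appendix.
\end{IEEEproof}

We can now prove Theorem \ref{thm:1}. Suppose that $K$ is not universally useless. By Lemma \ref{lem:sqrt}, there are $A,s,s'$ such that $m=K(A|s)$ and $n=1-K(A|s')$ satisfy $\sqrt m+\sqrt n<\sqrt T$. This forces $s\ne s'$. Replacing $(A,s,s')$ by $(A^c,s',s)$ only exchanges $m$ and $n$, so we may assume $p_S(s)\ge\rho_1$ and $p_S(s')\ge\rho_2$. With $\bar t=\mathbb P(\tilde S\in A)$, data processing and Lemma \ref{lem:Z} give
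\begin{align*}
I(S;\tilde S)&\ge\sum_{\sigma\in\mathcal S}p_S(\sigma)\,d\big(K(A|\sigma)\|\bar t\big)\\
&\ge\rho_1d(m\|\bar t)+\rho_2d(1-n\|\bar t)\ge J(\rho_1,\rho_2;m,n)>\alpha(p_S).
\end{align*}
This proves the first statement.

For the second, let $s_1\ne s_2$ be states of probabilities $\rho_1$ and $\rho_2$, and let $0<n<T$. Define a side channel with $\tilde{\mathcal S}=\{0,1\}$ by
\[
K(1|s_1)=0,\qquad K(1|s_2)=1-n,\qquad K(1|s)=\frac{\rho_2(1-n)}{\rho_1+\rho_2}\quad\text{for }s\notin\{s_1,s_2\}.
\]
The last value equals $\mathbb P(\tilde S=1)$, so the remaining states contribute nothing to $I(S;\tilde S)$. Hence $I(S;\tilde S)=J(\rho_1,\rho_2;0,n)$, which tends to $\alpha(p_S)$ as $n\uparrow T$. By Lemma \ref{lem:sqrt} and Theorem \ref{thm:3}, each of these side channels has $C>\underline C$ for some binary-input binary-output channel. The proof of Theorem \ref{thm:1} is complete.

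\section{Proof of Theorem \ref{thm:2}}\label{sec:p2}

Regard $K$ as a matrix with rows indexed by $\mathcal S$, and define
\[
\kappa(K)=\min_{v\ne0}\frac{\|vK\|_1}{\|v\|_1},
\]
where $v$ ranges over row vectors in $\mathbb R^{\mathcal S}$. It was observed in \cite{XCWZ} that $C'=\overline C$ exactly when some optimal $p_{X|S}$ is a degraded version of $K$. We combine this observation with the usual separation argument from the comparison of experiments.

\begin{theorem}\label{thm:4}
For any $p_S$, the side channel $K$ is universally sufficient if and only if $\kappa(K)\ge1-2e^{-1}$. If this condition fails, then $C'<\overline C$ for some binary-input binary-output channel.
\end{theorem}
\begin{IEEEproof}
The vectors $(\mathbb P(X=1|S=s))_{s\in\mathcal S}$ that can be produced by some $p_{X|\tilde S}$ form the compact convex set $\mathcal Z=\{K\varphi:\varphi\in[0,1]^{\tilde{\mathcal S}}\}$. Thus $C'=\overline C$ if and only if there is $t\in\mathcal Z$ such that $t_s$ maximizes $I_s$ for every $s$.

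Every $I_s$ has a maximizer in $\Omega$. Conversely, every point of $\Omega$ is the unique maximizer for some binary-output channel. Indeed, the maximizer for the Z-channel $V_{0,\delta}$ is
\[
1-\big(\delta+(1-\delta)^{-(1-\delta)/\delta}\big)^{-1}.
\]
This is continuous in $\delta$, equals $\frac12$ at $\delta=1$, and tends to $1-e^{-1}$ as $\delta\downarrow0$. Exchanging the two inputs covers the rest of $\Omega$.

Consequently, $K$ is universally sufficient if and only if $\mathcal Z\supseteq\Omega^{\mathcal S}$, and a failure is witnessed by a binary-output channel. The support functions of $\mathcal Z$ and $\Omega^{\mathcal S}$ in the direction $v$ are
\[
\tfrac12\sum_sv_s+\tfrac12\|vK\|_1\qquad\text{and}\qquad\tfrac12\sum_sv_s+\tfrac12(1-2e^{-1})\|v\|_1.
\]
Since $\mathcal Z$ is closed and convex, the inclusion holds if and only if the first is at least the second for every $v$.
\end{IEEEproof}

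To deduce Theorem \ref{thm:2}, suppose that $K$ is not universally sufficient, and choose $v$ with $\|vK\|_1<(1-2e^{-1})\|v\|_1$. Let $v^+$ and $v^-$ be the positive and negative parts of $v$, and put
\[
\omega=\sum_{\tilde s}\min\big\{(v^+K)(\tilde s),(v^-K)(\tilde s)\big\}.
\]
Since $\|vK\|_1=\|v\|_1-2\omega$, we have $\omega>\|v\|_1/e$. In particular, $v^+$ and $v^-$ are both nonzero. After scaling $v$ and possibly changing its sign, we may assume that $\max_sv_s^+=1$ and $u\triangleq\max_sv_s^-\in(0,1]$. Then $\|v\|_1\ge1+u$ and $\|v\|_1\ge1+\|v^-\|_1\ge1+\omega$, so
\begin{equation}
\omega>\max\Big\{\frac{1+u}e,\frac1{e-1}\Big\}=\frac{1+u_0}e,\qquad u_0\triangleq\max\Big\{u,\frac1{e-1}\Big\}.\label{eq:omega}
\end{equation}

Let $\mathcal S_+$ and $\mathcal S_-$ be the supports of $v^+$ and $v^-$, and let $x$ and $y$ be the smallest values of $p_S$ on these sets. For every $\tilde s$,
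\[
\mathbb P(S\in\mathcal S_+,\tilde S=\tilde s)\ge x\,(v^+K)(\tilde s),\qquad
\mathbb P(S\notin\mathcal S_+,\tilde S=\tilde s)\ge\frac y{u_0}(v^-K)(\tilde s).
\]
Replacing $S$ by the indicator of $\{S\in\mathcal S_+\}$ cannot increase conditional entropy. By the monotonicity and homogeneity of $F$,
\begin{equation}
H(S|\tilde S)\ge\sum_{\tilde s}F\big(\mathbb P(S\in\mathcal S_+,\tilde S=\tilde s),\mathbb P(S\notin\mathcal S_+,\tilde S=\tilde s)\big)\ge\omega F\Big(x,\frac y{u_0}\Big).\label{eq:H}
\end{equation}
The numbers $x$ and $y$ are probabilities of distinct states, so both are at least $\rho_1$ and one of them is at least $\rho_2$. The first part of Lemma \ref{lem:Z}, with $m=0$ and $n=u_0$, gives $F(\rho_1,u_0\rho_2)\ge F(u_0\rho_1,\rho_2)$, an inequality that is trivial when $u_0=1$. Equivalently, $F(\rho_2,\rho_1/u_0)\ge F(\rho_1,\rho_2/u_0)$. Hence $F(x,y/u_0)\ge F(\rho_1,\rho_2/u_0)$ in all cases, and (\ref{eq:omega}) and (\ref{eq:H}) yield
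\[
H(S|\tilde S)>\frac{1+u_0}eF\Big(\rho_1,\frac{\rho_2}{u_0}\Big)\ge\beta(p_S).
\]
This proves the first statement.

For the second, let $u$ attain the minimum that defines $\beta(p_S)$. Put $a_0=(1+u)/e<1$ and $b=a_0/u\le1$, so that $1/a_0+1/b=e$ and $F(\rho_1a_0,\rho_2b)=\beta(p_S)$. Take $s_1,s_2$ as in Section \ref{sec:p1} and $a\in(a_0,1)$. Let $K$ replace $s_1$ with probability $a$, and $s_2$ with probability $b$, by a common erasure symbol, and let it report the state correctly in all other cases. Then $H(S|\tilde S)=F(\rho_1a,\rho_2b)$, which tends to $\beta(p_S)$ as $a\downarrow a_0$. The vector with $v_{s_1}=1/a$, $v_{s_2}=-1/b$, and all other entries zero satisfies
\[
\frac{\|vK\|_1}{\|v\|_1}=1-\frac2{1/a+1/b}<1-2e^{-1}.
\]
An application of Theorem \ref{thm:4} finishes the proof of Theorem \ref{thm:2}.

\section{Extension and Discussion}\label{sec:disc}

\subsection{Size of the Thresholds}\label{sec:size}

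By (\ref{eq:J1}), $J$ is nondecreasing in $y$. Using this fact for a lower bound, and the choice $t=1-T$ for an upper bound, we obtain
\[
\big(2\log2-F(1,T)\big)\rho_1\le\alpha(p_S)\le\rho_1\log\frac1T.
\]
The two constants are approximately $0.6479$ and $1.1234$.

Similarly, $\beta(p_S)\ge\frac{\rho_1}e\min_u(1+u)F(1,1/u)$. The derivative of $(1+u)F(1,1/u)$ is $\log(1+1/u)-u^{-2}\log(1+u)$. It is nonpositive on $(0,1]$, where $u^2\log(1+1/u)\le u\log2\le\log(1+u)$. The minimum is thus attained at $u=1$, and
\[
\beta(p_S)\ge\frac{4\log2}e\,\rho_1.
\]
The lower bounds on $\alpha(p_S)$ and $\beta(p_S)$ are equalities when $\rho_1=\rho_2$.

\subsection{Conditions on Pairs of States}

\begin{proposition}\label{prop:pairs}
$K$ is universally useless if every pair of states $s,s'$ satisfies at least one of
\[
\sum_{\tilde s}\min\{K(\tilde s|s),K(\tilde s|s')\}\ge T,\qquad
\sum_{\tilde s}\sqrt{K(\tilde s|s)K(\tilde s|s')}\ge\sqrt T.
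\]
\end{proposition}
\begin{IEEEproof}
Let $m=K(A|s)$ and $n=1-K(A|s')$. The first sum is at most $m+n\le(\sqrt m+\sqrt n)^2$. By the Cauchy--Schwarz inequality, the second is at most $\sqrt{m(1-n)}+\sqrt{(1-m)n}\le\sqrt m+\sqrt n$. Either hypothesis therefore implies (\ref{eq:sqrt}).
\end{IEEEproof}

The first sum is at least $\gamma(K)$, so Proposition \ref{prop:pairs} contains the sufficient condition of \cite{YC}. The gap can be large. If $|\mathcal S|\ge3$ and $\tilde S$ is uniform on $\mathcal S\setminus\{S\}$, then $\gamma(K)=0$, while the first sum is at least $\frac12$. There is also a gain for binary states. By Lemma \ref{lem:sqrt}, a binary symmetric side channel with crossover probability $q\le\frac12$ is universally useless whenever $q\ge T/4$, whereas $\gamma(K)\ge T$ requires $q\ge T/2$.

\subsection{Three Necessary Hypotheses}

Theorem \ref{thm:1} assumes a binary input, causal observation, and a decoder that knows the state. Examples in \cite[Sec.~IV]{XCWZ} show that each assumption matters. In fact, once any one of them is removed, no informative side channel is universally useless.

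\begin{proposition}\label{prop:three}
Let $p_S$ and $K$ satisfy $I(S;\tilde S)>0$. In each of the following variants of the model, there is a channel whose capacity is strictly increased by giving $\tilde S$ to the encoder:
\begin{enumerate}
\item the input is ternary;
\item the input is binary and $\tilde S$ is observed noncausally;
\item the input is binary and the decoder does not know $S$.
\end{enumerate}
\end{proposition}
\begin{IEEEproof}
Choose $A,s_0,s_1$ such that $t_0=K(A|s_0)$ is smaller than $t_1=K(A|s_1)$, and write $\pi_i=p_S(s_i)$. In each construction the output is binary, and in states other than $s_0,s_1$ it is uniform regardless of the input.

1) In states $s_0$ and $s_1$, let the inputs $0$ and $1$ produce $Y=1$ with probabilities $\frac14$ and $\frac34$. Let the input $2$ do so with probability $\frac34-\eta_0$ in state $s_0$ and $\frac34+\eta_1$ in state $s_1$. Put $k(t)=d(t\|\frac12)$, so that $k'(\frac34)=\log3$. For small $\eta_1>0$, we can choose $\eta_0=\pi_1\eta_1/\pi_0+O(\eta_1^2)$ such that
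\[
\pi_0k(\tfrac34-\eta_0)+\pi_1k(\tfrac34+\eta_1)=(\pi_0+\pi_1)k(\tfrac34).
\]
By \cite[Th.~4.5.1]{Gallager}, the uniform distribution on the inputs $\{0,1\}$ achieves $\underline C=(\pi_0+\pi_1)k(\frac34)$. The map that sends $2$ on $A$ and $1$ elsewhere has divergence
\[
\pi_0k(\tfrac34-t_0\eta_0)+\pi_1k(\tfrac34+t_1\eta_1)=\underline C+\pi_1\eta_1(t_1-t_0)\log3+O(\eta_1^2)
\]
from the optimal distribution of $(Y,S)$. This exceeds $\underline C$ for small $\eta_1$, so $C>\underline C$.

2) Use $V_{1,\delta}$ in state $s_0$ and $V_{0,\delta'}$ in state $s_1$, balanced as in (\ref{eq:balance}) at $p=\frac12$. Let $\mathbb P(X=1|\tilde S=\tilde s)$ equal $\frac12+\eta$ on $A$ and $\frac12$ elsewhere. By the Gelfand--Pinsker theorem \cite{GP}, with $X$ as the auxiliary variable, the capacity is at least
\[
I(X;Y,S)-I(X;\tilde S)\ge I(X;Y|S)-I(X;\tilde S)=\underline C+\eta\Delta(t_1-t_0)+O(\eta^2).
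\]
This exceeds $\underline C$ for small $\eta>0$.

3) Let $Y=X\oplus Z$, where for a small $\eta>0$ the noise $Z$ equals $1$ with probability $\frac12-\eta/\pi_0$ in state $s_0$, $\frac12+\eta/\pi_1$ in state $s_1$, and $\frac12$ in the other states. Then $Z$ is uniform, so the capacity without $\tilde S$ is zero. Let $B$ be the indicator of $\{\tilde S\in A\}$. An encoder that adds $B$ to its code symbols sees the noise $Z\oplus B$. Since $\mathbb E(-1)^{Z\oplus B}=4\eta(t_1-t_0)\ne0$, it achieves a positive rate.
\end{IEEEproof}

\section{Conclusion}\label{sec:conc}

Both thresholds introduced in \cite{XCWZ} have now been determined for every state distribution. In each case the extremal side channel is built on the two least likely states. For uselessness, it acts on them as a Z-channel with crossover probability $T$. For sufficiency, it occasionally merges them into one erasure symbol.

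The description of universally useless side channels in Theorem \ref{thm:3} is exact, but it involves the one-dimensional minimization (\ref{eq:Psi}), for which we have no closed form. In particular, that theorem determines the universal crossover threshold of binary symmetric side channels only implicitly. Average input cost constraints are not treated here.

\appendix[Proof of Lemma \ref{lem:Z}]

For the first statement, we may assume by homogeneity that $x+y=1$, so that $x\le\frac12$. With $c=1-m-n$, we have $J(x,1-x;m,n)=h(n+cx)-xh(m)-(1-x)h(n)$. Hence
\begin{align*}
\phi(x)&\triangleq J(x,1-x;n,m)-J(x,1-x;m,n)\\
&=h(m+cx)-h(n+cx)+(1-2x)\big(h(n)-h(m)\big).
\end{align*}
The last expression vanishes at $x=0$ and at $x=\frac12$. For $0<x\le\frac12$, we have $m+cx\le n+cx\le1-(m+cx)$. Since $h''(t)=-1/(t(1-t))$, it follows that $\phi''(x)\le0$. Therefore $\phi\ge0$ on $[0,\frac12]$.

For the second statement we use only the bounds $0.32<T<\frac13$. These hold because the increasing function $-t\log t/(1-t)$ takes the values $0.536\ldots$ at $t=0.32$ and $0.549\ldots$ at $t=\frac13$, while $\log(e-1)=0.541\ldots$.

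By the first statement and homogeneity, we may assume that $m\le n$ and $x\le y=1$. In view of (\ref{eq:J2}), we must show that
\[
\Gamma\triangleq F(x,T)-F\big(x(1-m),n\big)-F(xm,1-n)
\]
is positive. Put $r=x/T\in(0,1/T]$. The concave function $F$ lies below its tangent plane at $(x,T)$, that is,
\[
F(a,b)\le a\log(1+T/x)+b\log(1+r),
\]
with equality at $(a,b)=(x,T)$. Applying this to the second term of $\Gamma$, and monotonicity to the third, gives
\begin{equation}
\Gamma\ge xm\log(1+T/x)+(T-n)\log(1+r)-F(xm,1).\label{eq:Gamma}
\end{equation}
If $m=0$, the right side is positive because $n<T$.

Otherwise write $m=Tu^2$. The hypotheses give $0<u<\frac12$ and $n<T(1-u)^2$. Thus $T-n>\frac32Tu$ and $xm<\frac1{12}$, and the latter implies
\[
F(xm,1)=\log(1+xm)+xm\log\frac{1+xm}{xm}\le xm\Big[1+\log\frac{13}{12xm}\Big].
\]
Substituting into (\ref{eq:Gamma}) and using $m(x+T)=T^2u^2(1+r)$, we obtain
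\[
\frac\Gamma{xTu}>\frac3{2T}\cdot\frac{\log(1+r)}r-u\Big[1+\log\frac{13}{12T^2u^2(1+r)}\Big].
\]
Since $T^2(1+r)\le T^2+T<1$, the derivative of the subtracted term with respect to $u$ exceeds $\log4-1>0$ on $(0,\frac12]$. That term is therefore at most its value at $u=\frac12$, and
\begin{equation}
\frac{2\Gamma}{xTu}>\Big(\frac3T+r\Big)\frac{\log(1+r)}r-1-\log\frac{13}{3T^2}.\label{eq:last}
\end{equation}
Now $\log(1+r)\ge2r/(2+r)$, and $(3/T+r)/(2+r)$ is decreasing in $r$. As $r\le1/T$ and $T<\frac13$,
\[
\Big(\frac3T+r\Big)\frac{\log(1+r)}r\ge\frac{2(3/T+r)}{2+r}\ge\frac8{1+2T}>4.8.
\]
On the other hand, $T>0.32$ gives $13/(3T^2)<43<e^{3.8}$. The right side of (\ref{eq:last}) is thus positive, and so $\Gamma>0$.

\end{document}
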